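# Correlated Rounding for Multi-item E-commerce Orders: A Proof from One Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the correlated rounding problem of Jasin and Sinha (2015), each of $q$ items must be sent to one of $K$ fulfillment centers (FCs), with item $i$ going to FC $k$ with a prescribed probability $u_{ki}$. Ma (2023) proved that a race of exponential clocks does this in time $O(qK)$, while using each FC $k$ with probability at most $(1+\ln q)\max_i u_{ki}$.

We give a simpler proof of this theorem, for the same algorithm. If $T_i$ is the time at which item $i$ is assigned, then the probability of using FC $k$ is *equal* to $\mathbb E[\max_i u_{ki}T_i]$. Applied to one item, this identity gives the marginals. Applied to the whole order, it gives the guarantee. The identity also yields a short proof of Ma's guarantee for sparse networks, and shows that the exact guarantee of his first algorithm is $1+\frac12+\dots+\frac1q$.

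## 1. Introduction

An online order with several items can leave a retailer's network in one box or in many, and every box carries a fixed cost. Jasin and Sinha (2015) proposed to plan fulfillment with a linear program, which prescribes how often each item should ship from each FC, and then to dispatch orders at random with those frequencies. The number of boxes then depends on how the random choices for different items are correlated.

Their correlation method loses a factor of about $q/4$ on an order of $q$ items. Ma (2023) reduced the loss to $1+\ln q$ and showed that logarithmic growth is unavoidable. His algorithm takes two lines to state, but its analysis passes through an auxiliary Poisson process. This paper replaces that analysis with an exact formula.

### 1.1 Correlated Rounding Problem and the Theorem of Ma (2023)

We are given one distribution $(u_{ki})_{k=1}^K$ over FCs for each item $i$, and must couple these distributions. No coupling can use FC $k$ with probability below $y_k:=\max_i u_{ki}$. The aim is to stay within a small factor of this bound for all FCs at once.

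Ma's algorithm draws independent exponential clocks $X_1,\dots,X_K$ of mean 1, and sends item $i$ to the FC minimizing $X_k/u_{ki}$. His main theorem (his Theorem 1) states that this respects the marginals, achieves the factor $1+\ln q$, and runs in time $O(qK)$.

### 1.2 Main Idea behind the New Analysis

Picture $X_k$ as the length of a fuse at FC $k$. Each item holds its own copy of the $K$ fuses. Item $i$ burns fuse $k$ at speed $u_{ki}$, and stops as soon as one fuse runs out, which decides its FC. Its speeds sum to 1, so its waiting time $T_i$ is exponential with mean 1.

The furthest that any item gets along fuse $k$ is $\max_i u_{ki}T_i$, and FC $k$ is used exactly when some item reaches the end. An exponential fuse ends at rate 1 per unit of length. So the chance of reaching the end should equal the expected length burnt:

$$\Pr[\text{FC }k\text{ is used}]=\mathbb E\big[\max_i u_{ki}T_i\big].$$

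This is Lemma 1 below. It reduces the theorem to a textbook fact: the maximum of $q$ exponentials of mean 1, however dependent, has expectation at most $1+\ln q$.

### 1.3 Further Technical Details and Relationship with Earlier Proofs

Our results are as follows.

- **Section 2.1** contains the entire proof of the main theorem. Nothing after it is needed for that purpose.
- **Section 2.2** uses the same identity to recover Ma's second guarantee, $1/\min_i\max_k u_{ki}$, with a simpler scheme.
- **Section 3** shows that the exact guarantee of Ma's first algorithm is $H_q:=\sum_{j=1}^q 1/j$.

Two earlier arguments are closest to ours.

- Ma (2023) obtains the marginals from Poisson merging. For the guarantee, he extends the clock of FC $k$ to a Poisson process, decomposes the usage event over its arrivals, conditions on an arrival at time $t$, and applies memorylessness. In effect this proves the inequality $\Pr[k\text{ is used}]\le y_k\mathbb E[\max_i T_i]$. We keep his waiting times and his final integral. The other steps are replaced by Lemma 1.
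- Buchbinder, Naor and Schwartz (2013) use exponential clocks to round Set Cover with a factor $1+\ln|U|$ for each set $U$. As we recall their argument, it splits on whether the set's clock rings before a threshold. That argument extends to general marginals, and the extension is the shortest alternative we know. It needs the joint law of an item's FC and its waiting time, followed by separate estimates for early and late use of the FC. Our proof needs neither the joint law nor the case split. The cutoff at $\ln q$ survives only in the evaluation of the textbook integral.

In our proof, the step that relates the assignments to the clocks is a single equality, and it serves for both the marginals and the guarantee. Since it loses nothing, it also determines the algorithm's exact constant.

### 1.4 Further Related Work

The assignment rule predates the fulfillment application. Normalizing the clocks gives a uniform point of the simplex, so the rule coincides with the geometric rounding of Ge, He, Ye and Zhang (2011), who apply it to Set Cover and non-metric facility location. Young (2000) obtains a harmonic-number bound for facility location from a different scheme, based on repeated sampling and Wald's equation.

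The one-variable fact behind Lemma 1, $\Pr[X<r]=\mathbb E[\min\{X,r\}]$, is classical. It is the simplest case of the principle that expected arrivals equal rate times expected exposure. Our contribution is to apply it to all the items simultaneously, which we have not seen done for this scheme. Bounds on expected maxima under arbitrary dependence go back at least to Lai and Robbins (1976), and the correlation step in Section 3 is a special case of the inequality of Harris (1960). We prove the instances that we need.

## 2. Formal Specification and Analysis of Rounding Schemes

**Definition 1 (Problem and Notation).**

- An *instance* is an array $u_{ki}\ge0$, for FCs $k=1,\dots,K$ and items $i=1,\dots,q$, with $\sum_k u_{ki}=1$ for every $i$. We write $y_k:=\max_i u_{ki}$.
- A *rounding scheme* outputs random FCs $Z_1,\dots,Z_q$ such that $\Pr[Z_i=k]=u_{ki}$ for all $i$ and $k$.
- FC $k$ is *used* if $Z_i=k$ for some $i$. A scheme is *$\alpha$-competitive* if $\Pr[k\text{ is used}]\le\alpha y_k$ for every instance and every $k$.

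We take $x/0=\infty$ and $\min\emptyset=\infty$. Ties between clocks have probability zero and are ignored.

### 2.1 $(1+\ln q)$-competitive Rounding Scheme

> **Algorithm 1** (Ma 2023).
> 1. Draw $X_1,\dots,X_K$ independently from the exponential distribution with mean 1.
> 2. For each item $i$, set $Z_i\leftarrow\arg\min_k X_k/u_{ki}$.

Ma writes $X_k$ as $y_kE_k$, where $E_k$ has mean $1/y_k$, so this is exactly his algorithm. Let $T_i:=\min_k X_k/u_{ki}$ be the *waiting time* of item $i$.

The lemma turns a probability of use into an expected length of fuse. It works because $e^{-x}$ is both the density and the tail of $X_k$.

**Lemma 1.** *For every FC $k$ and every nonempty set $S$ of items,*

$$\Pr[Z_i=k\text{ for some }i\in S]=\mathbb E\Big[\max_{i\in S}u_{ki}T_i\Big].$$

*Proof of Lemma 1.* Items with $u_{ki}=0$ contribute to neither side, so assume $S$ has none. Condition on all clocks except $X_k$, which fixes the numbers

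$$r_i:=u_{ki}\min_{\ell\ne k}\frac{X_\ell}{u_{\ell i}},\qquad r:=\max_{i\in S}r_i\in[0,\infty].$$

We have $Z_i=k$ exactly when $X_k<r_i$, and $u_{ki}T_i=\min\{X_k,r_i\}$. Hence the event on the left is $(X_k<r)$, and the maximum on the right is $\min\{X_k,r\}$. Now

$$\Pr[X_k<r]=\int_0^r e^{-x}\,dx=\mathbb E[\min\{X_k,r\}].$$

Averaging over the other clocks proves the lemma. ∎

The theorem follows by taking $S$ to be one item, and then the whole order.

**Theorem 1 (Ma 2023).** *Algorithm 1 is a $(1+\ln q)$-competitive rounding scheme with runtime $O(qK)$.*

*Proof of Theorem 1.* By independence, $\Pr[T_i>t]=\prod_k e^{-u_{ki}t}=e^{-t}$. Lemma 1 with $S=\{i\}$ therefore gives $\Pr[Z_i=k]=u_{ki}\mathbb E[T_i]=u_{ki}$. Lemma 1 with $S=\{1,\dots,q\}$ and the union bound give

$$\Pr[k\text{ is used}]\le y_k\,\mathbb E\big[\max_iT_i\big]\le y_k\int_0^\infty\min\{1,qe^{-t}\}\,dt=(1+\ln q)\,y_k .$$

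The algorithm makes $K$ draws and takes $q$ minima of $K$ numbers each, so its runtime is $O(qK)$. ∎

### 2.2 $d$-competitive Rounding Scheme

Let $m(i)$ be an FC maximizing $u_{ki}$, let $p_i:=u_{m(i),i}$, and let $p:=\min_i p_i$. If each item has at most $d$ possible FCs, then $1/p\le d$.

Ma achieves the guarantee $1/p$ by forcing item $i$ onto $m(i)$ at a deadline, and he repairs the marginals with an extra coin for each item. We keep his idea of a deadline. By Lemma 1, the marginals only require $\mathbb E[T_i]=1$, so we can choose the deadline to satisfy this equation and omit the coin.

> **Algorithm 2.** Run Algorithm 1, except that item $i$ replaces $X_{m(i)}/p_i$ by the constant $\tau_i:=\frac{\ln(1/p_i)}{1-p_i}$ (with $\tau_i:=1$ if $p_i=1$).

**Theorem 2.** *Algorithm 2 is a $(1/p)$-competitive rounding scheme with runtime $O(qK)$.*

*Proof of Theorem 2.* The waiting time is now $T_i=\min\{\tau_i,\min_{k\ne m(i)}X_k/u_{ki}\}$. Lemma 1 still holds whenever $k\neq m(i)$ for all $i\in S$: in its proof, replace the term $\ell=m(i)$ in the minimum defining $r_i$ by $\tau_i$. Moreover,

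$$\mathbb E[T_i]=\int_0^{\tau_i}e^{-(1-p_i)t}\,dt=1.$$

So $\Pr[Z_i=k]=u_{ki}$ for all $k\ne m(i)$, and then also for $k=m(i)$, because probabilities sum to 1.

If $k=m(i)$ for some $i$, then $y_k/p\ge1$ and the guarantee is automatic. Otherwise Lemma 1 applies to the whole order. The inequality $\ln x\le x-1$ gives $T_i\le\tau_i\le1/p_i\le1/p$, so FC $k$ is used with probability at most $y_k/p$. Finding each $m(i)$ and $\tau_i$ takes time $O(K)$. ∎

## 3. Exact Guarantee and Connections with Set Cover

Ma observes that his factor $1+\ln q$ is slightly worse than the factor $H_q$ of the greedy algorithm for Set Cover. The difference comes from the union bound. The waiting times all increase with the clocks, so the worst case for their maximum is independence.

**Theorem 3.** *Algorithm 1 uses FC $k$ with probability at most $H_n\,y_k$, where $n$ is the number of items with $u_{ki}>0$. In particular it is $H_q$-competitive. It is not $\alpha$-competitive on $q$-item orders for any $\alpha<H_q$.*

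*Proof of Theorem 3.* The case $n=0$ is trivial. Otherwise, number these items $1,\dots,n$, fix $t\ge0$, and let $B_j$ be the event that $T_1,\dots,T_j\le t$, with $B_0$ the sure event.

The event $(T_j>t)$ says that $X_\ell>tu_{\ell j}$ for all $\ell$. By memorylessness, conditioning on it has the same effect as adding $tu_{\ell j}$ to each clock $X_\ell$. This cannot decrease any waiting time, so $\Pr[B_{j-1}\mid T_j>t]\le\Pr[B_{j-1}]$. It follows that $\Pr[B_j]\ge(1-e^{-t})\Pr[B_{j-1}]$, and hence $\Pr[B_n]\ge(1-e^{-t})^n$. Substituting $v=1-e^{-t}$,

$$\mathbb E\Big[\max_{i\le n}T_i\Big]\le\int_0^\infty\big(1-(1-e^{-t})^n\big)\,dt=\int_0^1\frac{1-v^n}{1-v}\,dv=H_n. \tag{1}$$

Lemma 1 now gives the upper bound.

For the lower bound, take $K=q+1$ and $\varepsilon\in(0,1)$. For each item $i$, let $u_{Ki}=\varepsilon$ and $u_{ii}=1-\varepsilon$, with all other entries 0. By Lemma 1,

$$\frac{\Pr[K\text{ is used}]}{y_K}=\mathbb E\big[\max_iT_i\big]=\mathbb E\left[\min\left\{\frac{X_K}{\varepsilon},\ \frac{\max_{i\le q}X_i}{1-\varepsilon}\right\}\right].$$

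As $\varepsilon\to0$, the variable inside the expectation tends almost surely to $\max_{i\le q}X_i$. The mean of that limit is the integral in (1) with $n=q$, namely $H_q$. Fatou's lemma completes the proof. ∎

Following Ma's reduction, we can transfer this bound to Set Cover. The resulting factor matches that of the greedy algorithm (Chvátal 1979).

**Corollary 1.** *Let $U_1,\dots,U_K\subseteq\{1,\dots,q\}$, and let $x\ge0$ satisfy $\sum_{k:i\in U_k}x_k\ge1$ for all $i$. Algorithm 1 yields a random cover that contains each $U_k$ with probability at most $H_{|U_k|}\,x_k$.*

*Proof of Corollary 1.* Set $u_{ki}=x_k/\sum_{\ell:i\in U_\ell}x_\ell$ for $i\in U_k$, and $u_{ki}=0$ otherwise. The used sets form a cover, and $y_k\le x_k$. Apply Theorem 3. ∎

## 4. Conclusion

In the exponential race, the probability of using an FC equals the expected maximum of the items' weighted waiting times. The marginal constraints then reduce to each waiting time having mean 1, and the guarantee reduces to bounding the longest wait. A union bound gives Ma's $1+\ln q$, a deadline gives his $d$, and positive correlation gives the exact constant $H_q$ for his first algorithm.

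## References

Buchbinder N, Naor J, Schwartz R (2013) Simplex partitioning via exponential clocks and the multiway cut problem. *Proceedings of the 45th ACM Symposium on Theory of Computing*, 535–544.

Chvátal V (1979) A greedy heuristic for the set-covering problem. *Mathematics of Operations Research* 4(3):233–235.

Ge D, He S, Ye Y, Zhang J (2011) Geometric rounding: A dependent randomized rounding scheme. *Journal of Combinatorial Optimization* 22(4):699–725.

Harris TE (1960) A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56(1):13–20.

Jasin S, Sinha A (2015) An LP-based correlated rounding scheme for multi-item ecommerce order fulfillment. *Operations Research* 63(6):1336–1351.

Lai TL, Robbins H (1976) Maximally dependent random variables. *Proceedings of the National Academy of Sciences* 73(2):286–288.

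Ma W (2023) Order-optimal correlated rounding for fulfilling multi-item e-commerce orders. *Manufacturing & Service Operations Management* 25(4). arXiv:2207.04774.

Young NE (2000) K-medians, facility location, and the Chernoff–Wald bound. *Proceedings of the 11th ACM-SIAM Symposium on Discrete Algorithms*, 86–95.
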